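# A short proof of the Feynman–Kac formula for the Pauli–Fierz model with spin 1/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hiroshima and Lőrinczi represented the semigroup of the Pauli–Fierz Hamiltonian with spin 1/2 as a path integral with a scalar kernel. We prove their theorem, for every coupling constant, from one elementary Gaussian estimate and one application of the finite-dimensional Itô formula. The proof needs slightly weaker hypotheses, and it shows that their regularization parameter can be set to zero.

## 1. Introduction

### Known results

De Angelis, Jona-Lasinio and Sirugue [ALS] described the spin in a classical magnetic field by a Poisson process. Hiroshima [H1] proved the Feynman–Kac formula for the spinless Pauli–Fierz model. Hiroshima and Lőrinczi combined these ideas in [HL, Theorem 4.11], which is the theorem proved here. (We use the numbering of the arXiv version.)

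To my knowledge, the existing proofs of Feynman–Kac formulas for this model with spin follow one of two routes.

* **Product formula** ([HL]; see also the book [LHB]). One smooths the form factor, regularizes the spin-flip coefficient, and proves a formula for each frozen field configuration. The field energy is then inserted using the Trotter–Kato formula, the Markov property of the Euclidean field, and hypercontractivity. Three limits remove the time mesh, the smoothing and the regularization.
* **Stochastic equations in Fock space** (Güneysu, Matte and Møller [GMM]; see [M] for singular spinless models). One solves a Hilbert-space-valued stochastic differential equation with unbounded coefficients by a series of normal-ordered integrals. One then shows that its expectation is a symmetric $C_0$-semigroup and identifies the generator. This gives an operator-valued kernel without regularization. It also covers more general models and yields much further information.

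### What is new

The contribution is the proof. Let $T_t$ be the operator defined by the path integral.

1. We show that $T_t$ is bounded. To do so we split the field at time $s\in[0,t]$ into a part independent of the field at time $0$ and a part independent of the field at time $t$. The Cauchy–Schwarz inequality then gives the bound.
2. The ordinary Itô formula gives $T_tG=G-\int_0^tT_sHG\,ds$ for $G=g(x,\sigma)e^{i\phi(h)}$. For such $G$, the field contributes just one additional real Brownian motion.
3. These vectors span a core, and iterating the identity gives $T_t=e^{-tH}$.

There is no product formula, no approximation of the coefficients, no hypercontractivity and no infinite-dimensional stochastic calculus. We never have to check that $T_t$ is a semigroup, is symmetric, or is strongly continuous. Both routes above use a separate self-adjointness theorem. We include a short proof of the version we need, so the main proof relies only on textbook results.

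The use of Itô calculus with exponential test vectors for this model goes back to [GMM]. The splitting in step 1 is modelled on the forward–backward decomposition of Lyons and Zheng [LZ].

Step 1 also replaces [HL, Corollary 4.4], which asserts that $\|(J_aF)\,\Phi\,(J_bG)\|_1\le\|\Phi\|_1\|F\|_2\|G\|_2$ for all $\Phi\in L^1$. That inequality cannot hold as stated, since with $G=1$ it would force every $F\in L^2$ to be bounded.

## 2. The theorem

Fix a coupling constant $\alpha\in\mathbb R$ (called $e$ in [HL]). We assume:

* The form factor $\hat\varphi$ is real and even, and $|k|^{\pm1/2}\hat\varphi\in L^2(\mathbb R^3)$.
* The potential $V$ is real and $(-\frac12\Delta)$-bounded with relative bound less than $1$.

These conditions follow from Assumptions 2.1 and 2.2 of [HL].

### The field

Let $\mathfrak h$ be the real Hilbert space of divergence-free fields in $L^2(\mathbb R^3;\mathbb R^3)$, with $\langle h,h'\rangle=\frac12\int h\cdot h'$. Let $\omega=\sqrt{-\Delta}$ on $\mathfrak h$. Fock space is identified with $L^2(Q)$, where the probability space $Q$ is generated by centred Gaussian variables $\phi(h)$ with covariance $\langle h,h'\rangle$.

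We use the following model of $Q$. Choose an orthonormal basis $(e_n)$ of $\mathfrak h$ inside $D(\omega)$. Let $Q=\mathbb R^{\mathbb N}$ with the standard Gaussian product measure, and put $\phi(h)(q)=\sum_n\langle e_n,h\rangle q^{(n)}$. Setting this to $0$ where the series diverges makes it jointly Borel in $(h,q)$.

The field energy is $H_f=d\Gamma(\omega)$. For $\kappa=\omega+m$ with $m\ge0$, second quantization acts on exponentials by

$$e^{-t\,d\Gamma(\kappa)}e^{i\phi(h)}=\exp\Big(i\phi(e^{-t\kappa}h)+\tfrac12\|e^{-t\kappa}h\|^2-\tfrac12\|h\|^2\Big).\tag{1}$$

For $h\in D(\omega)$ this is differentiable in $L^2(Q)$ at $t=0$. Hence $e^{i\phi(h)}\in D(d\Gamma(\kappa))$, and

$$H_fe^{i\phi(h)}=\big(i\phi(\omega h)+\langle h,\omega h\rangle\big)e^{i\phi(h)}.\tag{2}$$

For $\nu=1,2,3$, let $\lambda_\nu(x)\in\mathfrak h$ have Fourier transform

$$e^{-ik\cdot x}|k|^{-1/2}\hat\varphi(k)\big(\delta_{\mu\nu}-k_\mu k_\nu/|k|^2\big)_{\mu=1,2,3},$$

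and let $\beta=\nabla_x\times\lambda$. We use only the following consequences of the assumption on $\hat\varphi$:

$$\lambda_\nu\in C_b^1(\mathbb R^3;\mathfrak h),\qquad \nabla_x\cdot\lambda=0,\qquad \beta_\nu,\ \omega^{-1}\beta_\nu\in C_b(\mathbb R^3;\mathfrak h).\tag{3}$$

The vector potential is $A_\nu(x)=\phi(\lambda_\nu(x))$ and the magnetic field is $\mathcal B_\nu(x)=\phi(\beta_\nu(x))$.

### The Hamiltonian

Let $\mathcal H=L^2(\mathbb R^3\times\{\pm1\}\times Q)$ and $p=-i\nabla_x$. Write $G^\flat(x,\sigma,q)=G(x,-\sigma,q)$. For $\varepsilon\ge0$ define the functions

$$d=-\tfrac\alpha2\sigma\mathcal B_3,\qquad w_0=\tfrac\alpha2(\mathcal B_1-i\sigma\mathcal B_2),\qquad w_\varepsilon=w_0-\varepsilon\mathbf 1_{\{|w_0|<\varepsilon/2\}}.$$

Let $\mathcal D$ be the span of the functions $g(x,\sigma)e^{i\phi(h)}$ with $g(\cdot,\pm1)$ Schwartz and $h\in D(\omega)$. It is dense in $\mathcal H$. On $\mathcal D$ define

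$$H^\varepsilon G=\big(\tfrac12(p-\alpha A)^2+V+H_f+d\big)G-w_\varepsilon G^\flat.\tag{4}$$

Since $\nabla_x\cdot\lambda=0$, we have $\frac12(p-\alpha A)^2=-\frac12\Delta+i\alpha A\cdot\nabla+\frac{\alpha^2}2A^2$, and $H^\varepsilon$ is symmetric. For $\varepsilon=0$ the spin terms add up to $-\frac\alpha2\vec\sigma\cdot\mathcal B$, where $\vec\sigma$ are the Pauli matrices. Also $\|H^\varepsilon-H^0\|\le\varepsilon$.

### The process

The Euclidean field is the centred Gaussian family $\phi_t(h)$, on a probability space $(Q_E,\mu_E)$, with covariance

$$\mathbb E[\phi_s(h)\phi_t(h')]=\langle h,e^{-|t-s|\omega}h'\rangle.\tag{5}$$

In [HL] it is written $\mathscr A^E(j_th)$. For $h\in D(\omega)$ we have $\mathbb E|\phi_t(h)-\phi_s(h)|^2\le2|t-s|\langle h,\omega h\rangle$, so this Gaussian process has a continuous version.

Thus $q_t=(\phi_t(e_n))_n$ is a continuous stationary $Q$-valued process, and $\phi(h)(q_t)$ is a jointly measurable version of $\phi_t(h)$. The embedding $J_t:L^2(Q)\to L^2(Q_E)$ of [HL] is simply $J_tf=f(q_t)$, because these two isometries agree on Wick monomials.

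Let $B$ be a Brownian motion in $\mathbb R^3$ started at $x$, and let $N$ be a Poisson process of rate one, with $B,N,q$ independent. Put

$$\sigma_t=\sigma(-1)^{N_t},\qquad \zeta_t=(B_t,\sigma_t,q_t).$$

We write $\mathbb E^{x,\sigma}$ for the expectation over all three processes, and use the augmented filtration that they generate. The letter $\tau$ always runs over the jump times of $N$. By Fubini's theorem and independence, two measurable versions of the field agree almost surely at almost all times and at all jump times. So the choice of versions does not matter below.

The scalar kernel is

$$Z_t=\exp\Big(t-i\alpha\int_0^tA(\zeta_s)\cdot dB_s-\int_0^t(V+d)(\zeta_s)\,ds\Big)\prod_{\tau\le t}w_\varepsilon(\zeta_{\tau-}).\tag{6}$$

**Theorem.** *Let $\varepsilon\ge0$. Then $H^\varepsilon$ is essentially self-adjoint on $\mathcal D$ and bounded below. Denote its closure by the same symbol. For all $t\ge0$ and $F,G\in\mathcal H$,*

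$$(F,e^{-tH^\varepsilon}G)=\sum_{\sigma=\pm1}\int_{\mathbb R^3}\mathbb E^{x,\sigma}\big[\overline{F(\zeta_0)}\,Z_t\,G(\zeta_t)\big]\,dx,\tag{7}$$

*and the integrand is absolutely integrable. Moreover, $e^{-tH^\varepsilon}\to e^{-tH^0}$ in norm as $\varepsilon\to0$.*

### Comparison with the statement in [HL]

The self-adjoint operators $H_{\rm PF}$ and $H^\varepsilon_{\rm PF}$ of [HL] extend (4), so they equal $H^0$ and $H^\varepsilon$.

For $\varepsilon>0$, the product in (6) equals $\exp\int_0^{t+}\log w_\varepsilon(\zeta_{s-})\,dN_s$. The Itô integral in (6) equals their $\mathscr A^E\big(\sum_\nu\int_0^tj_s\lambda_\nu(B_s)\,dB_s^\nu\big)$. Indeed, the integrands are mean-square continuous, so both are $L^2$-limits of the same Riemann sums.

In their notation, with $\xi_t=(B_t,\sigma_t)$, the right side of (7) is therefore

$$e^t\sum_\sigma\int dx\;\mathbb E^{x,\sigma}\Big[e^{-\int_0^tV(B_s)ds}\int_{Q_E}\overline{J_0F(\xi_0)}\,e^{X_t(\varepsilon)}J_tG(\xi_t)\,d\mu_E\Big].$$

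So (7) for $\varepsilon>0$ and its limit as $\varepsilon\to0$ are the two assertions of [HL, Theorem 4.11].

From now on we fix $\varepsilon\ge0$ and $T>0$, and write $H=H^\varepsilon$ and $w=w_\varepsilon$. Times lie in $[0,T]$. Constants $C$ may depend on $T$, $\varepsilon$ and the model.

## 3. The path integral is bounded

**Lemma 1.** *There is a constant $C$ such that, for all $t\le T$, all continuous $y:[0,t]\to\mathbb R^3$ and all $f,g\in L^2(Q)$,*

$$\mathbb E\Big[|f(q_0)|\,\exp\Big(|\alpha|\sum_\nu\int_0^t|\phi_s(\beta_\nu(y_s))|\,ds\Big)\,|g(q_t)|\Big]\le C\|f\|\,\|g\|.$$

*Proof.* We may assume $t>0$. Put $R=(1-e^{-2t\omega})^{-1}$, so that $0\le R\le1+(2t\omega)^{-1}$. For given $\nu$ and $s$, write $b=\beta_\nu(y_s)$. By (3), the vector $r=Re^{-s\omega}b$ is well defined and depends continuously on $s$. Define

$$v=\phi_0(r)-\phi_t(e^{-t\omega}r),\qquad u=\phi_s(b)-v.$$

By (5), for every $h\in\mathfrak h$,

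$$\mathbb E[v\,\phi_t(h)]=0,\qquad \mathbb E[v\,\phi_0(h)]=\langle e^{-s\omega}b,h\rangle=\mathbb E[\phi_s(b)\phi_0(h)].$$

All these variables are jointly Gaussian. Hence the family $(v_{\nu,s})$ is independent of $q_t$, and the family $(u_{\nu,s})$ is independent of $q_0$. Moreover,

$$\mathbb Ev^2=\mathbb E[v\,\phi_0(r)]=\langle e^{-s\omega}b,Re^{-s\omega}b\rangle\le\|b\|^2+\frac{\langle b,\omega^{-1}b\rangle}{2t}.$$

Since also $\mathbb Eu^2\le2\|b\|^2+2\mathbb Ev^2$, both $t^2\mathbb Eu^2$ and $t^2\mathbb Ev^2$ are bounded by a constant $c$ independent of $\nu,s,t,y$.

Put $U=|\alpha|\sum_\nu\int_0^t|u_{\nu,s}|\,ds$, and define $U'$ in the same way from $v$. These integrals are $L^2$-limits of their Riemann sums. So $U$ is independent of $q_0$, and $U'$ is independent of $q_t$. Jensen's inequality for the average $(3t)^{-1}\sum_\nu\int_0^tds$ gives

$$\mathbb Ee^{2U}\le\sup_{\nu,s}\mathbb Ee^{6|\alpha|t|u_{\nu,s}|}\le2e^{18\alpha^2c},$$

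and likewise for $U'$. The exponent in the lemma is at most $U+U'$. By the Cauchy–Schwarz inequality and independence, the left side is at most

$$\mathbb E\big[|f(q_0)|^2e^{2U}\big]^{1/2}\;\mathbb E\big[|g(q_t)|^2e^{2U'}\big]^{1/2}\le2e^{18\alpha^2c}\|f\|\,\|g\|.\qquad\square$$

For the potential we need the standard bound

$$\sup_x\mathbb E^x\,e^{2\int_0^T|V(B_s)|ds}<\infty.\tag{8}$$

To see this, let $\gamma_s$ be the heat kernel. For $s\le1$ we have $\gamma_s\le s^{-3/2}\gamma_1$, so the relative boundedness of $V$ gives

$$\mathbb E^x|V(B_s)|^2\le s^{-3/2}\big\|V\gamma_1(\cdot-x)^{1/2}\big\|_2^2\le Cs^{-3/2}.$$

Hence $\eta:=\sup_x\mathbb E^x\int_0^\delta2|V(B_s)|ds\le C\delta^{1/4}<1$ for small $\delta$. Khasminskii's lemma [S, Lemma B.1.2], applied on successive intervals, then gives $\sup_x\mathbb E^x\exp\int_0^{n\delta}2|V(B_s)|ds\le(1-\eta)^{-n}$. This proves (8).

Now define

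$$\rho_s=1+\varepsilon+\tfrac{|\alpha|}2\sum_\nu|\mathcal B_\nu(B_s,q_s)|,\qquad Z_t^+=\exp\Big(\int_0^t\big(|V(B_s)|+\rho_s\big)ds\Big)\prod_{\tau\le t}\rho_\tau.$$

The process $\rho$ does not depend on $N$, and it dominates $1$, $|w|$ and $|1-d|$. Therefore $|Z_s|\le Z_t^+$ for all $s\le t$.

**Lemma 2.** *For all $t\le T$ and $F,G\in\mathcal H$,*

$$\mathbb E^{x,\sigma}\big[|F(\zeta_0)|Z_t^+\big]\le C\|F(x,\sigma,\cdot)\|_{L^2(Q)},\tag{9}$$

$$\sum_\sigma\int\mathbb E^{x,\sigma}\big[|F(\zeta_0)|\,Z_t^+\,|G(\zeta_t)|\big]\,dx\le C\|F\|\,\|G\|.\tag{10}$$

*Proof.* With $B$ and $q$ fixed, the mean of $\prod_{\tau\le t}\rho_\tau$ is

$$\sum_{n\ge0}\frac{e^{-t}}{n!}\Big(\int_0^t\rho_s\,ds\Big)^n\le\exp\int_0^t\rho_s\,ds.$$

So the mean of $Z_t^+$ over $N$ is at most $\exp\int_0^t(|V(B_s)|+2\rho_s)ds$. With only $B$ fixed, Lemma 1 now gives

$$\mathbb E_{N,q}\big[|f(q_0)|\,Z_t^+\,|g(q_t)|\big]\le Ce^{\int_0^t|V(B_s)|ds}\|f\|\,\|g\|.\tag{11}$$

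Take $f=F(x,\sigma,\cdot)$. The choice $g=1$, together with (8), proves (9).

For (10), take $g=|G(B_t,1,\cdot)|+|G(B_t,-1,\cdot)|$. By the Cauchy–Schwarz inequality and (8), the left side of (10) is at most

$$C\int\|F(x)\|\,\big(\mathbb E^x\|G(B_t)\|^2\big)^{1/2}dx,$$

with norms in $L^2(\{\pm1\}\times Q)$. Since $\int\mathbb E^x\|G(B_t)\|^2dx=\|G\|^2$, this is at most $C\|F\|\|G\|$. $\square$

By (10), the right side of (7) converges absolutely. It equals $(F,T_tG)$ for a bounded operator $T_t$, and $\sup_{t\le T}\|T_t\|\le C$.

## 4. Itô's formula

**Lemma 3.** *For all $F\in\mathcal H$ and $G\in\mathcal D$,*

$$(F,T_tG)=(F,G)-\int_0^t(F,T_sHG)\,ds.\tag{12}$$

*Proof.* By linearity we may take $G=g(x,\sigma)e^{i\phi(h)}$. Using the continuous version of $\phi_t(h)$, put

$$W_t=\phi_t(h)-\phi_0(h)+\int_0^t\phi_s(\omega h)\,ds.$$

For $r\le s\le t$ and $h'\in\mathfrak h$, (5) gives

$$\mathbb E[(W_t-W_s)\phi_r(h')]=\Big\langle h',\Big(e^{-(t-r)\omega}-e^{-(s-r)\omega}+\int_s^t\omega e^{-(l-r)\omega}dl\Big)h\Big\rangle=0.$$

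So $W$ is a continuous centred Gaussian process whose increments are stationary and independent of the past. It is therefore a Brownian motion, independent of $(B,N)$. Its variance per unit time is

$$\lim_{t\downarrow0}t^{-1}\mathbb E|\phi_t(h)-\phi_0(h)|^2=2\langle h,\omega h\rangle.$$

Consequently

$$de^{i\phi_t(h)}=e^{i\phi_t(h)}\big(i\,dW_t-i\phi_t(\omega h)\,dt-\langle h,\omega h\rangle\,dt\big).$$

By (2), the drift here is $-(H_fe^{i\phi(h)})(q_t)$.

Apply Itô's formula [IW, Theorem II.5.1] to $Y_t=Z_tG(\zeta_t)$. Between jumps, using $[B,W]=0$, we get

$$\begin{aligned}dY_t={}&Z_t\Big[\big(\tfrac12\Delta-i\alpha A\cdot\nabla-\tfrac{\alpha^2}2A^2-H_f-V-d+1\big)G\Big](\zeta_t)\,dt\\&+Z_t\big[(\nabla-i\alpha A)G\big](\zeta_t)\cdot dB_t+iY_t\,dW_t.\end{aligned}$$

The jumps contribute $Z_{t-}(wG^\flat-G)(\zeta_{t-})\,dN_t$. This integrand is predictable, and it is almost surely integrable in time because it is bounded by $2\|g\|_\infty Z_T^+\rho_t$. Write $dN_t=dt+(dN_t-dt)$. By (4), the $dt$ terms add up to $-Z_t(HG)(\zeta_t)\,dt$. Thus

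$$M_t=Y_t-Y_0+\int_0^tZ_s(HG)(\zeta_s)\,ds$$

is a local martingale starting at $0$. So is $\overline{F(\zeta_0)}M_t$, since $F(\zeta_0)$ is known at time $0$. Furthermore,

$$\sup_{s\le t}|F(\zeta_0)M_s|\le2\|g\|_\infty|F(\zeta_0)|Z_t^++\int_0^t|F(\zeta_0)|\,Z_s^+\,|(HG)(\zeta_s)|\,ds.$$

By (9), and by (10) applied to $F$ and $HG\in\mathcal H$, the right side has finite expectation for almost every $(x,\sigma)$. For these starting points the local martingale is a martingale, so $\mathbb E^{x,\sigma}[\overline{F(\zeta_0)}M_t]=0$.

Sum over $\sigma$ and integrate over $x$. Fubini's theorem applies by (10) and gives (12). $\square$

## 5. The test vectors form a core

Self-adjointness for all $\alpha$ is known [H2, HH, F], and [HL] quotes it. We prove what we need by an argument of Könenberg, Matte and Stockmeyer, as presented in [K], with the number operator in place of $H_f$.

We use three textbook facts [RS, Theorems X.49, X.12 and X.37].

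* **Invariant domains.** If $K\ge0$ is self-adjoint, a subspace of $D(K)$ that is dense in $\mathcal H$ and invariant under $e^{-tK}$ is a core for $K$.
* **Kato–Rellich.** Let $K\ge m>0$ be self-adjoint with core $\mathcal D$. Let $S$ be symmetric on $\mathcal D$, with $\|S\Psi\|\le\theta\|K\Psi\|$ and $\theta<1$. Then $K+S$ is essentially self-adjoint on $\mathcal D$, and $K+S\ge(1-\theta)m$.
* **Nelson's commutator theorem.** Let $L\ge1$ be self-adjoint with core $\mathcal D$. A symmetric operator $S$ on $\mathcal D$ is essentially self-adjoint if $\|S\Psi\|\le C\|L\Psi\|$ and $|\mathrm{Im}(S\Psi,L\Psi)|\le C(\Psi,L\Psi)$ on $\mathcal D$.

**Lemma 4.** *$H$ is essentially self-adjoint on $\mathcal D$.*

*Proof.* Since $H^\varepsilon-H^0$ is bounded, we may take $\varepsilon=0$. Let $\mathsf N=d\Gamma(1)+1$ and $K=\frac12p^2+H_f+m\mathsf N$, with $m\ge1$. By (1), $\mathcal D\subset D(K)$ is invariant under $e^{-tK}$, so it is a core for $K$.

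Write $H=\frac12p^2+H_f+V+I$, and split each field operator into creation and annihilation parts. Then $I$ is a finite sum of terms $I_j$, each a multiple of $a^\#p_\nu$, $a^\#a^\#$ or $\sigma_\nu a^\#$. The usual bound $\|a^\#(h)\Psi\|\le\|h\|\|\mathsf N^{1/2}\Psi\|$ and (3) give

$$\|I_j\Psi\|\le C\|(p^2+\mathsf N)^{1/2}\mathsf N^{1/2}\Psi\|\le C'm^{-1/2}\|K\Psi\|,\qquad|(\Psi,I_j\Psi)|\le C(\Psi,K\Psi),\tag{13}$$

with constants independent of $m$. Also $\|V\Psi\|\le(\theta_0+C/m)\|K\Psi\|$ for some $\theta_0<1$. Fix $m$ so large that $\|(V+I)\Psi\|\le\theta\|K\Psi\|$ with $\theta<1$.

By Kato–Rellich, the operator

$$L=(1-\theta)^{-1}(K+V+I)=(1-\theta)^{-1}(H+m\mathsf N)$$

is essentially self-adjoint on $\mathcal D$, and $L\ge1$. We have $\|K\Psi\|\le\|L\Psi\|$, so $K\le L$ by operator monotonicity of the square root. We also have $\|H\Psi\|\le2\|K\Psi\|\le2\|L\Psi\|$.

Finally, $\mathsf N$ commutes with $\frac12p^2+H_f+V$, and $[\mathsf N,I_j]=n_jI_j$ with $|n_j|\le2$. By (13),

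$$|\mathrm{Im}(H\Psi,L\Psi)|=\frac m{2(1-\theta)}\big|(\Psi,[\mathsf N,I]\Psi)\big|\le C(\Psi,L\Psi).$$

Nelson's theorem now applies. $\square$

## 6. Proof of the theorem

By Lemma 4 and the bound $\sup_{s\le T}\|T_s\|\le C$, identity (12) extends to every $G$ in the domain of the self-adjoint operator $H$.

Let $G$ lie in the range of the spectral projection $\mathbf 1_{[-n,n]}(H)$. Iterating (12) $l$ times gives

$$\Big\|T_tG-\sum_{j<l}\frac{(-tH)^j}{j!}G\Big\|\le C\,\frac{(nt)^l}{l!}\,\|G\|.$$

Letting $l\to\infty$, we obtain $T_tG=e^{-tH}G$.

In particular $\|e^{-TH}\mathbf 1_{[-n,n]}(H)\|\le C$ for all $n$, so $H$ is bounded below. The vectors $G$ just considered are dense, so $T_t=e^{-tH}$. Since $T$ was arbitrary, this proves (7).

Finally, let $E=\inf\operatorname{spec}H^0$. Since $\|H^\varepsilon-H^0\|\le\varepsilon$, Duhamel's formula gives

$$\|e^{-tH^\varepsilon}-e^{-tH^0}\|\le\varepsilon t\,e^{t(\varepsilon-E)},$$

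which tends to $0$ as $\varepsilon\to0$. $\blacksquare$

## 7. A consequence: fixed total momentum

The companion formula [HL, Theorem 5.2] follows by Fourier transformation. Let $V=0$ and, as in [HL], assume $\hat\varphi/|k|\in L^2$. Let $P_f$ be the field momentum, so that $U_x=e^{-ix\cdot P_f}$ is the second quantization of translation by $x$.

We quote the standard fibre decomposition [LMS, H3]. The operators

$$H^0(P)=\tfrac12(P-P_f-\alpha A(0))^2+H_f-\tfrac\alpha2\vec\sigma\cdot\mathcal B(0)$$

are self-adjoint on $D(P_f^2)\cap D(H_f)$ and uniformly bounded below. The map sending $G$ to the Fourier transform of $x\mapsto U_x^*G(x)$ carries $H^0$ to $\int^\oplus H^0(P)\,dP$. The same then holds for $H^\varepsilon$, where $H^\varepsilon(P)$ includes the bounded $\varepsilon$-term evaluated at $x=0$.

**Corollary.** *For $\varepsilon,t\ge0$, $P\in\mathbb R^3$ and $\Phi,\Psi\in L^2(\{\pm1\}\times Q)$,*

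$$(\Phi,e^{-tH^\varepsilon(P)}\Psi)=\sum_\sigma\mathbb E^{0,\sigma}\big[e^{iP\cdot B_t}\,\overline{\Phi(\sigma,q_0)}\,Z_t\,(U_{B_t}\Psi)(\sigma_t,q_t)\big].$$

*Both sides are continuous at $\varepsilon=0$.*

*Proof.* Both sides are bounded and continuous in $P$. For the right side this follows from (11). For the left side it holds because $H^\varepsilon(P)$ is polynomial in $P$ on a common domain, and hence strongly resolvent continuous.

Apply (7) to $F(x)=f(x)U_x\Phi$ and $G(x)=g(x)U_x\Psi$, with $f,g$ Schwartz. The covariance (5) is translation invariant, so we can move the starting point of $B$ to $0$. The $x$-integral then becomes

$$\int\overline{f(x)}g(x+B_t)\,dx=\int\overline{\hat f(P)}\hat g(P)e^{iP\cdot B_t}\,dP.$$

So the two sides of the corollary have the same integral against every $\overline{\hat f}\hat g$, and they agree. Continuity at $\varepsilon=0$ follows from Duhamel's formula as before. $\square$

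## References

[ALS] G. F. De Angelis, G. Jona-Lasinio, M. Sirugue, Probabilistic solution of Pauli type equations, *J. Phys. A* 16 (1983), 2433–2444.

[F] M. Falconi, Self-adjointness criterion for operators in Fock spaces, arXiv:1405.6570.

[GMM] B. Güneysu, O. Matte, J. S. Møller, Stochastic differential equations for models of non-relativistic matter interacting with quantized radiation fields, *Probab. Theory Relat. Fields* 167 (2017); arXiv:1402.2242.

[H1] F. Hiroshima, Functional integral representation of a model in quantum electrodynamics, *Rev. Math. Phys.* 9 (1997), 489–530.

[H2] F. Hiroshima, Self-adjointness of the Pauli–Fierz Hamiltonian for arbitrary values of coupling constants, *Ann. Henri Poincaré* 3 (2002), 171–201.

[H3] F. Hiroshima, Fiber Hamiltonians in non-relativistic quantum electrodynamics, *J. Funct. Anal.* 252 (2007), 314–355.

[HH] D. Hasler, I. Herbst, On the self-adjointness and domain of Pauli–Fierz type Hamiltonians, *Rev. Math. Phys.* 20 (2008); arXiv:0707.1713.

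[HL] F. Hiroshima, J. Lőrinczi, Functional integral representations of the Pauli–Fierz model with spin 1/2, *J. Funct. Anal.* 254 (2008); arXiv:0706.0833.

[IW] N. Ikeda, S. Watanabe, *Stochastic Differential Equations and Diffusion Processes*, North-Holland/Kodansha, 1981.

[K] V. Kußmaul, Self-adjointness of the standard model of non-relativistic QED, arXiv:2606.16947.

[LHB] J. Lőrinczi, F. Hiroshima, V. Betz, *Feynman–Kac-Type Theorems and Gibbs Measures on Path Space*, De Gruyter, 2011.

[LMS] M. Loss, T. Miyao, H. Spohn, Lowest energy states in nonrelativistic QED: atoms and ions in motion, *J. Funct. Anal.* 243 (2007), 353–393.

[LZ] T. Lyons, W. Zheng, A crossing estimate for the canonical process on a Dirichlet space and a tightness result, *Astérisque* 157–158 (1988), 249–271.

[M] O. Matte, Feynman–Kac formulas for Dirichlet–Pauli–Fierz operators with singular coefficients, arXiv:1906.07616.

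[RS] M. Reed, B. Simon, *Methods of Modern Mathematical Physics II*, Academic Press, 1975.

[S] B. Simon, Schrödinger semigroups, *Bull. Amer. Math. Soc.* 7 (1982), 447–526.
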